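# Incremental treewidth in constant amortized time with applications to detecting planar minors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a Las Vegas data structure that maintains the exact treewidth of a graph under edge insertions in expected amortized time $f(k)$, where $k$ is the current treewidth and $f$ is computable. Thus Bodlaender's linear time bound for deciding treewidth can be met online, with an answer after every edge. The best previous update time was $O_k(\log n)$, due to Korhonen (2025). That bound is optimal when deletions are also allowed.

More generally, membership in any minor-closed class that excludes a planar graph can be maintained under insertions in constant expected amortized time. The proof transforms a sequence of updates, online, into an equivalent sequence whose final graph is smaller by a constant factor in expectation.

## 1 Introduction

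An *incremental* graph data structure receives the edges of a graph one at a time and reports a property of the graph after each of them. The best possible outcome is a linear total running time: all prefixes of the input are then processed at the asymptotic cost of reading it. We ask whether this is possible for treewidth.

**Treewidth under insertions.** For fixed $k$, Bodlaender's algorithm [3] decides in linear time whether a graph has treewidth at most $k$. The dynamic problem has been studied since 1993. Bodlaender [2] obtained update time $O(\log n)$ for treewidth 2, and Cohen, Sairam, Tamassia and Vitter [7] obtained the same bound for treewidth 3 under insertions only. For general $k$, Korhonen, Majewski, Nadara, Pilipczuk and Sokołowski [14] achieved subpolynomial amortized update time. Korhonen [13] improved this to $O_k(\log n)$.

With deletions, $\Omega(\log n)$ time is necessary already for $k=1$, because cycle detection can simulate connectivity queries in forests [18]. This lower bound says nothing about insertions alone. Still, to our knowledge, no sublogarithmic insertion time was known for general fixed $k$. We close the gap between the static and the incremental problem.

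**Theorem 1.1.** *There are a computable function $f$ and a Las Vegas data structure that maintains the treewidth of an initially edgeless $n$-vertex graph under edge insertions. The initialization and any $m$ insertions take expected total time $f(k)\cdot(n+m)$, where $k$ is the treewidth of the resulting graph.*

The answers are always correct and hence reveal nothing about the random choices. The bound therefore also holds when insertions depend on earlier answers.

**Detecting planar minors.** Theorem 1.1 follows from a more general statement.

**Theorem 1.2.** *Let $\mathcal C$ be a minor-closed class that excludes some planar graph. There is a Las Vegas data structure that maintains whether an initially edgeless $n$-vertex graph belongs to $\mathcal C$ under edge insertions. The initialization and any $m$ insertions take expected total time $O_{\mathcal C}(n+m)$.*

This covers bounded pathwidth, bounded feedback vertex number, and outerplanarity. It also lets us detect the first appearance of $k$ disjoint cycles, of a cycle of length at least $k$, or of any fixed planar minor. In this generality, the best previous bound was again the $O(\log n)$ that follows from [13].

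The closest sublogarithmic result is La Poutré's inverse-Ackermann structure for planarity [17]. His structure can also test an edge without inserting it. Ours maintains only the answer for the current graph, and it does not maintain a tree decomposition.

**Techniques behind Theorem 1.2.** We give an online form of *graph reduction*, in which small parts with few attachments are replaced by equivalent smaller ones. The static method is due to Arnborg, Courcelle, Proskurowski and Seese [1]. Bodlaender and Hagerup [4] used linearly many simultaneous reductions to shrink a graph geometrically. Online, the difficulty is that the reducible parts depend on edges that have not arrived yet. We guess these parts by random separation, a method of Cai, Chan and Chan [5], and arrange that a wrong guess never makes the output larger than the input.

Several other ingredients are borrowed.

- Among many interchangeable parts with the same attachments we retain only boundedly many, as in the dynamic treedepth structure of Dvořák, Kupec and Tůma [9] and the *cores* of Chen et al. [6].
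- Postponed insertions were used, for a different purpose, by Eppstein, Galil, Italiano and Spencer [10].
- Equivalence is expressed by folios [20], in their topological version [12].
- The pumping argument in Lemma 4.2 follows Lagergren and Arnborg [16] and Lagergren [15].

**Lower bounds.** Korhonen's structure maintains any property expressible in $\mathsf{CMSO}_2$, counting monadic second-order logic. We observe that this stronger task needs time $\Omega(\log n/\log\log n)$ even under insertions only.

**Organization.** Section 2 outlines the proof and Section 3 fixes notation. Section 4 develops the combinatorial tools. Section 5 describes the main component of the data structure, and Section 6 analyzes it. The main theorems are proved in Section 7 and the lower bound in Section 8. Section 9 lists open questions.

## 2 Overview

We allow three updates: adding a vertex, adding an edge, and subdividing an edge. A *compressor* receives such updates to a graph $G$ and issues updates of the same kinds to a graph $K$. At all times $K$ is a topological minor of $G$, and $K$ contains a forbidden graph if and only if $G$ does. The compressor runs in linear time, and in expectation $K$ is smaller than $G$ by a constant factor. We feed $K$ to a second compressor, and continue until the graph has constant size. The running times form a geometric series.

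The compressor puts each new vertex into a set $X$ with probability $1/2$. This cuts $G$ into *pieces*. A piece that becomes too large is copied into $K$ in full, and its vertices join $X$. For every other piece, $K$ holds a possibly smaller graph, which is enlarged only when necessary.

Reducing each piece separately is not enough. Suppose that a fan is built by first inserting all its spokes. No single spoke can be reduced, but once all spokes are in $K$ they can never be removed. We therefore let a piece wait whenever $K$ already has many parts equivalent to it.

For the analysis, fix the final graph. It has linearly many disjoint *regions* of large constant size and small boundary. With constant probability, the coins cut out a given region correctly for its entire history. We prove that the part of $K$ in such a region is then bounded in terms of the boundary alone. If the region is larger than this bound, at least one of its vertices or edges is saved. Since $K$ is always a topological minor of $G$, wrong guesses elsewhere cannot cancel the saving.

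## 3 Preliminaries

**Graphs.** Graphs are finite and may have loops and parallel edges. The *elements* of $G$ are its vertices and edges, and its *size* is $\|G\|=|V(G)|+|E(G)|$. We use the word RAM with words of logarithmic length.

A tree decomposition is *tidy* if it is rooted, every node has at most two children, and every element is assigned to its own leaf. The bag of that leaf must contain the assigned vertex, or the ends of the assigned edge. Duplicating bags makes any tree decomposition tidy without changing its width.

**Embeddings and growth.** An *embedding* of $H$ in $G$ maps the vertices of $H$ injectively to vertices of $G$, called *branch vertices*. It maps each edge to a *route*: a path between the images of its ends or, for a loop, a cycle through the image of its end. Routes are edge-disjoint, and an internal vertex of a route is neither a branch vertex nor a vertex of another route. We write $H\preceq G$ if an embedding exists. In that case $\|H\|\le\|G\|$ and $\mathrm{tw}(H)\le\mathrm{tw}(G)$.

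A *growth operation* adds an isolated vertex, adds an edge, or subdivides an edge. It increases the size by one or two. We have $H\preceq G$ if and only if a copy of $G$ can be obtained from $H$ by growth operations. A *growth sequence* is a sequence of such operations starting from the empty graph.

**Rooted graphs and bridges.** A *rooted graph* has a set of distinguished vertices, its *roots*. Isomorphisms must fix every root. For rooted graphs, $Q\preceq P$ means that every root of $Q$ is a root of $P$, and some embedding fixes the roots of $Q$ and uses no other root of $P$. This relation is transitive.

For $X\subseteq V(G)$, an *$X$-bridge* of $G$ is one of the following subgraphs, rooted at its vertices in $X$:

- an edge with all ends in $X$, together with those ends;
- a component of $G-X$, together with all incident edges and their ends.

The $X$-bridges partition the elements of $G$ outside $X$. A *bridge* is any rooted graph arising in this way. To *delete* an $X$-bridge is to remove its edges and non-root vertices. To *replace* it by a rooted graph $P'$ with the same roots is to delete it and add a copy of $P'$ with fresh non-root vertices.

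**Constants.** In Sections 4–6 we fix an integer $k\ge1$ and a finite nonempty family $\mathcal F$ of graphs. A graph $G$ *contains $\mathcal F$* if $F\preceq G$ for some $F\in\mathcal F$. Put
$$c=3(k+1),\qquad d=2c+\max_{F\in\mathcal F}\|F\|.$$
Let $u$ be the number of isomorphism classes of rooted graphs of size at most $d$ whose roots belong to a fixed $c$-element set. All hidden constants are computable from $k$ and $\mathcal F$.

## 4 Folios and small representatives

**Definition.** The *folio* $\Phi(P)$ of a rooted graph $P$ is the set of isomorphism classes of rooted graphs $Q\preceq P$ with $\|Q\|\le d$.

The folio determines the roots, through its one-vertex members. If $Q\preceq P$, then $\Phi(Q)\subseteq\Phi(P)$. If $P$ has at most $c$ roots, then $|\Phi(P)|\le u$.

We first check that folios justify both replacing and omitting a bridge.

**Lemma 4.1.** *Suppose that $G$ contains $\mathcal F$, and let $P$ be an $X$-bridge of $G$ with at most $c$ roots.*

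*(a) If $P'$ has the same roots as $P$ and $\Phi(P)\subseteq\Phi(P')$, then replacing $P$ by $P'$ yields a graph that contains $\mathcal F$.*

*(b) If $G$ has $d$ other $X$-bridges with folio $\Phi(P)$, then deleting $P$ yields a graph that contains $\mathcal F$.*

*Proof.* Let $N$ be the root set of $P$, and embed some $F\in\mathcal F$ in $G$. Declare each vertex of $N$ that is internal to a route to be a new branch vertex. This gives an embedding of a subdivision $F'$ of $F$, with $\|F'\|\le d$, in which no route has an internal vertex in $N$.

For any $X$-bridge with root set $N$, each route either lies in that bridge or avoids its edges and non-root vertices. The elements of $F'$ mapped into $P$ form a member $Q$ of $\Phi(P)$, rooted at the branch vertices in $N$. For (a), embed $Q$ in $P'$ instead.

For (b), call a bridge *used* if the embedding meets one of its edges or non-root vertices. We may assume that $P$ is used. Distinct used bridges with root set $N$ account for distinct elements of $F'$, so there are at most $d$ of them. Hence one of the $d$ other bridges is unused, and we embed $Q$ there. ∎

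Our next goal is to enlarge a given small part of a bridge to a small graph with the full folio. We begin with disjoint paths. A *pattern* on $Z\subseteq V(G)$ is a family of disjoint subsets of $Z$, each of size one or two. It is *feasible* if $G$ has vertex-disjoint paths whose sets of ends are exactly these subsets.

**Lemma 4.2.** *Let $\mathrm{tw}(G)\le k$ and $Z\subseteq V(G)$. There is a subgraph $G'$ containing $Z$ in which the same patterns on $Z$ are feasible, and which is a subdivision of a graph whose size is bounded by a computable function of $k$ and $|Z|$.*

*Proof.* Consider the minors of $G$ obtained without deleting a vertex of $Z$ or merging two vertices of $Z$. Among those in which all patterns feasible in $G$ remain feasible, let $M$ have minimum size. We bound $\|M\|$.

A *separation* of $M$ is a pair $(A,B)$ of edge-disjoint subgraphs with union $M$. Its *separator* is $V(A)\cap V(B)$, and its *order* is the size of the separator. A *chain* is a sequence of separations $(A_i,B_i)$ with
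$$A_i\subseteq A_{i+1},\qquad B_i\supseteq B_{i+1},\qquad E(A_i)\ne E(A_{i+1}),\qquad Z\subseteq V(B_i).$$
Put $p_r=2^{2^{r^2}}+1$, $\lambda_{-1}=0$, and $\lambda_r=(\lambda_{r-1}+1)p_r$.

**Claim.** *A chain of separations of order at most $r$ has at most $\lambda_r$ members.*

We use induction, the case $r=-1$ being trivial. From a longer chain take $\lambda_{r-1}+1$ disjoint blocks of $p_r$ consecutive members. For a block with first member $(A,B)$ and last member $(A',B')$, apply Menger's theorem in $B\cap A'$ to their separators. Either $r$ disjoint paths join the separators, or $M$ has a separation $(A'',B'')$ of order less than $r$ with $A\subseteq A''\subseteq A'$ and $B\supseteq B''\supseteq B'$. If the second outcome held in every block, the new separations would form a chain contradicting the induction hypothesis.

So some block has $r$ such paths. Each separator $S_i$ in this block consists of one vertex from each path, which labels $S_i$ by $1,\dots,r$. Root $A_i$ at $S_i$, and record which simple graphs on $\{1,\dots,r\}$, with all vertices as roots, embed in it. There are fewer than $p_r$ possible records, so two indices $i<j$ in the block have the same record.

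Contract the subpaths from $S_i$ to $S_j$ and delete the rest of $B_i\cap A_j$. The result $M'$ consists of $A_i$ and $B_j$ glued along equal labels. It is smaller than $M$, and it is an allowed minor because $Z\cap V(A_j)\subseteq S_j$.

Now take paths realizing a pattern in $M$ and cut them at the vertices of $S_j$. The segments with edges in $A_j$ have both ends in $S_j$, and they embed a simple graph on $S_j$. Embedding this graph in $A_i$ instead realizes the pattern in $M'$. This contradicts the choice of $M$ and proves the claim.

Take a tidy decomposition of $M$ of width at most $k$. For a node $x$, let $A_x$ consist of the vertices in the bags of its subtree and the edges assigned to that subtree. Let $B_x$ consist of all other elements, the bag of $x$, and $Z$. Then $(A_x,B_x)$ is a separation of order at most $k+1+|Z|$.

If $M$ has an edge, descend from the root, always to a child whose subtree holds the most edges. Discarding repeated edge sets leaves a chain with at least $\log_2|E(M)|$ members. The claim therefore bounds $|E(M)|$. By minimality, all isolated vertices of $M$ lie in $Z$, so $\|M\|$ is bounded too.

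Finally, take a minor model of $M$ in $G$ and keep one edge of $G$ for each edge of $M$. In each branch set, mark the ends of the kept edges and the vertex of $Z$, if there is one. Keep a minimal tree joining the marked vertices. A tree whose leaves are among $q$ marked vertices has fewer than $q$ vertices of degree at least three. Thus the resulting subgraph $G'$ is a subdivision of a graph of size $O(\|M\|)$. Disjoint paths in $M$ lift to disjoint paths in $G'$ with the same ends in $Z$. ∎

**Lemma 4.3.** *There is a computable nondecreasing function $g$ with the following property. If $P$ is a bridge with at most $c$ roots and treewidth at most $k$, and $Q\preceq P$, then there is a bridge $P'$ with*
$$Q\preceq P'\preceq P,\qquad \Phi(P')=\Phi(P),\qquad \|P'\|\le g(\|Q\|).$$

*Proof.* If $P$ has no non-root vertex, take $P'=P$. Otherwise fix embeddings in $P$ of $Q$ and of every member of $\Phi(P)$. Let $E_0$ contain the first and last edge of each of their routes, and one edge at each root of $P$. Let $Z$ contain all their branch vertices, the ends of the edges of $E_0$, and one non-root vertex. The sizes of $E_0$ and $Z$ are bounded in terms of $\|Q\|$.

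Each embedding defines a feasible pattern on $Z$. Take a singleton for every root of $P$ and every branch vertex of this embedding. For each route with an internal vertex, also take the set consisting of its first and last internal vertices. Apply Lemma 4.2 to $P$ and $Z$, and add $E_0$ to the resulting subgraph. All the chosen rooted graphs embed in this subgraph, with their original branch vertices.

The non-root vertices of the subgraph induce boundedly many components. While there are at least two, add a shortest path of $P$ that avoids the roots and joins two different components. Such a path exists because $P$ is a bridge. The subgraph remains a subdivision of a graph of bounded size.

Now suppress every vertex of degree two that is neither in $Z$ nor adjacent to a root. This creates no edge with all ends among the roots, so the result is a bridge $P'\preceq P$ of bounded size. The chosen embeddings survive, since their branch vertices lie in $Z$. Hence $Q\preceq P'$ and $\Phi(P')=\Phi(P)$. ∎

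## 5 The compressor

The compressor has a size threshold $\beta\ge3$, a constant to be fixed in Section 6.

**Description of the data structure.** Let $G$ be the graph built so far by the input growth sequence. We store $G$, a set $X\subseteq V(G)$, a graph $K$ with $X\subseteq V(K)$, and an embedding $\eta$ of $K$ in $G$ that fixes $X$. The graph $K$ changes only by growth operations, and these form the output. The embedding may be changed freely outside $X$.

The $X$-bridges of $G$ are called *pieces*. No route of $\eta$ has an internal vertex in $X$, so each route lies in one piece. For a piece $P$, let $K_P$ consist of the elements of $K$ mapped into $P$, with the same roots as $P$. Then $K_P\preceq P$, and every $X$-bridge of $K$ lies in exactly one $K_P$.

Call $P$ *represented* if $K_P$ includes an $X$-bridge of $K$ with folio $\Phi(P)$. Between input operations we maintain two invariants.

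- **(I1)** Every piece has at most $c$ roots and size at most $\beta$.
- **(I2)** For every unrepresented piece $P$, the graph $K$ has at least $d$ different $X$-bridges with folio $\Phi(P)$.

**Updates.** An input operation is processed in three steps.

1. Apply it to $G$. If it creates a vertex $y$, put $y$ into $X$ according to an independent fair coin. Suppose that $y$ enters $X$. If $y$ subdivides an edge on the route of an edge $e'$ of $K$, subdivide $e'$ by $y$; otherwise add $y$ to $K$ as an isolated vertex. If no vertex enters $X$, leave $K$ unchanged. Adjust $\eta$ to the subdivision, if there was one.

2. *Dissolve* each piece $P$ that violates (I1). That is, grow $K_P$ into a copy of $P$, identify this copy with $P$, and put all its vertices into $X$.

3. While some piece $P$ violates (I2), *serve* it. That is, choose a smallest bridge $P'$ with $K_P\preceq P'\preceq P$ and $\Phi(P')=\Phi(P)$. Grow $K_P$ into $P'$, and redefine $\eta$ on it to be a rooted embedding in $P$.

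Dissolving a piece turns each of its edges into a separate piece, so Step 2 restores (I1). In Step 3 a choice always exists, because $P$ itself is a candidate.

**Lemma 5.1.** *The compressor processes a growth sequence with final graph $G$ in expected time $O(\|G\|)$. After each input operation, $K$ contains $\mathcal F$ if and only if the current graph does.*

*Proof.* A served piece was unrepresented, so $P'$ is not isomorphic to $K_P$. Each service therefore increases $\|K\|$. Since $K\preceq G$, there are at most $\|G\|$ services in total.

Step 1 affects at most two old pieces, both of size at most $\beta$. Hence Steps 1 and 2 involve only a constant number of elements, and so does each service. The affected pieces are found by a graph search that stops at $X$. Their folios and the required embeddings are computed by exhaustive search.

A folio is encoded in $O(1)$ words by its sorted roots and a bit mask. We keep a hash table [8] indexed by folios. Each entry stores the number of $X$-bridges of $K$ with that folio, and a doubly linked list of the unrepresented pieces with that folio. We also list the entries whose count is below $d$ and whose list is nonempty. These are exactly the violations of (I2). Each local change updates $O(1)$ entries, which proves the time bound.

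If $K$ contains $\mathcal F$, then so does $G$. For the converse, order the pieces with the represented ones first, followed by the others in nonincreasing order of $|\Phi(P)|$. Replace each $P$ by $K_P$ in this order. This turns $G$ into $K$, and we show that each replacement preserves containment of $\mathcal F$.

For a represented piece this is Lemma 4.1(a). For an unrepresented piece $P$, take the $d$ bridges provided by (I2). Each lies in some $K_R$ with $\Phi(P)\subseteq\Phi(R)$. Either this inclusion is strict or $R$ is represented. In both cases $R$ has already been replaced. All $d$ bridges are therefore $X$-bridges of the current intermediate graph. By Lemma 4.1(b) we may delete $P$, and adding $K_P$ preserves containment. ∎

## 6 The compression rate

Let $g$ be the function from Lemma 4.3, and put
$$\sigma=(3c+1)(d2^u+1)^{u+1}.$$
Let $\gamma$ be the result of applying the map $x\mapsto x+g(x+c)+2$ exactly $\sigma+3c$ times, starting from $0$. Finally, set
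$$s=\gamma+c+1,\qquad \beta=2s+c,\qquad \delta=\frac{2^{-67s}}{16s}.$$
Note that $\gamma$ is defined without reference to $\beta$. This section proves the following lemma.

**Lemma 6.1.** *Fix a growth sequence whose final graph $G$ satisfies $\mathrm{tw}(G)\le k$ and $\|G\|\ge2s$. Then the final output graph satisfies $\mathbb E\|K\|\le(1-\delta)\|G\|$.*

Throughout the section, $G$ denotes this final graph.

**Regions.** A *region* is a triple $(I,\partial,D)$, where $I$ and $\partial$ are disjoint vertex sets of $G$ and $D\subseteq E(G)$, such that:

- $|\partial|\le c$ and $\gamma<|I|+|D|\le2s$;
- every edge with an end in $I$ belongs to $D$;
- every edge of $D$ has its ends in $I\cup\partial$.

**Lemma 6.2.** *There are at least $\|G\|/(16s)$ regions with pairwise disjoint sets $I\cup D$ such that, for each of them, at most $64s$ vertices are ever adjacent to a vertex of $I$ during the growth sequence.*

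*Proof.* Take a tidy decomposition of width at most $k$. Repeatedly choose a deepest node whose remaining subtree holds at least $s$ assigned elements, and cut off that subtree as a *part*. Each part holds between $s$ and $2s$ elements, and fewer than $s$ remain at the end. The number $p$ of parts is therefore at least $\|G\|/(4s)$.

At most $p$ edges of the tree were cut. Thus at least $p/2$ parts are incident to at most three cut edges. For such a part, define:

- $I$ as the vertices that occur only in its bags;
- $\partial$ as the other vertices of its bags;
- $D$ as the edges assigned to it.

Then $|\partial|\le3(k+1)=c$. The set $I\cup D$ consists of all elements assigned to the part, except for vertices of $\partial$. The two conditions on edges follow from the definition of a tidy decomposition. We obtain at least $\|G\|/(8s)$ regions with disjoint sets $I\cup D$.

An edge insertion creates one edge and a subdivision creates two, and both increase the edge count by one. So at most $2\|G\|$ edges ever exist. Each is incident to the set $I$ of at most two regions. Hence at most $\|G\|/(16s)$ regions have more than $64s$ such edges. Discard them. ∎

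**Lucky regions.** A region is *lucky* if the coins in Step 1 put no vertex of $I$ into $X$, and put into $X$ all vertices of $\partial$ and all vertices outside $I$ that are ever adjacent to $I$. For a region from Lemma 6.2 this prescribes at most $2s+c+64s\le67s$ coins. Such a region is therefore lucky with probability at least $2^{-67s}$.

Call an element of $G$ *saved* if, under the final embedding $\eta$, it is a vertex that is not a branch vertex or an edge that lies on no route.

**Lemma 6.3.** *If $(I,\partial,D)$ is lucky, then some element of $I\cup D$ is saved.*

*Proof.* We follow the region through time. This needs care, because a vertex of $\partial$ may be created late, by a subdivision.

For an edge $e$ that exists at some moment, let $\hat e$ be the path or cycle of $G$ into which it is eventually subdivided. Call $e$ *local* if it has an end in $I$ or if $E(\hat e)\subseteq D$. Call a local edge *long* if $E(\hat e)\not\subseteq D$. At each moment define:

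- $a$, the number of vertices of $\partial$ that already exist;
- $b$, equal to $a$ plus the number of long edges;
- $N$, the set of existing vertices of $\partial$ together with all ends of local edges outside $I$.

If $e$ is long, then $\hat e$ has edges both inside and outside $D$. Two such edges meet at an internal vertex of $\hat e$. This vertex belongs to $\partial$ and does not exist yet, and different long edges give different vertices. Moreover, only a long edge can contribute a vertex to $N\setminus\partial$, and it contributes at most one. Consequently
$$a\le |N|\le b\le c.$$
Since the region is lucky, $N\subseteq X$.

Call a piece *local* if it has a vertex of $I$ or a local edge. As long as $I\cap X=\emptyset$, a local piece has its non-root vertices in $I$, its roots in $N$, and only local edges. At most $|D|$ local edges exist at any moment, since their paths $\hat e$ are edge-disjoint and each meets $D$. So a local piece has at most $c$ roots and size at most $|I|+|D|+c\le\beta$, and it is not dissolved. By induction, $I\cap X=\emptyset$ at all times.

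The *local bridges* are the $X$-bridges of $K$ that lie in $K_P$ for a local piece $P$. They can change only in Step 1 or when a local piece is served. Call an input operation *special* if it increases $a$, $b$, or $|N|$.

**Claim 1.** *None of $a$, $b$, $|N|$ ever decreases. Step 1 of a non-special operation leaves $N$ and the local bridges unchanged, up to renaming one vertex of $N$.*

This is immediate for adding a vertex or an edge. Suppose that an edge $e$ is subdivided by $y$.

*Case $y\in\partial$.* Then $a$ increases, and at most one long edge disappears. The vertex $y$ enters $N$, and at most one vertex leaves it. So the operation is special and no counter decreases.

*Case $y\in I$.* Both halves of $e$ are local, $K$ is unchanged, and $N$ loses nothing. If $E(\hat e)\not\subseteq D$, then at least one half is long. Thus, if $e$ was not local, $b$ increases. If $e$ was local, then $b$ does not decrease and the local bridges are unchanged.

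*Case $y\notin I\cup\partial$.* No edge of $D$ is incident to $y$. Hence a half of $e$ is local exactly when it has an end in $I$, and then it is long. If $e$ was not local, nothing local changes. Otherwise $e=vw$ was long, with $v\in I$. The half $vy$ is long, so $b$ does not decrease, and $y$ enters $N$. Thus $|N|$ increases unless $w$ leaves $N$.

If $w$ leaves $N$, then $e$ was the only local edge at $w$. If no route uses $e$, no local bridge contains $w$. Otherwise the route through $e$ ends at $w\in X$, and Step 1 subdivides the corresponding edge of $K$ by $y$. The new edge $yw$ lies in a non-local piece. So the only effect on the local bridges is that $w$ is renamed to $y$. This proves Claim 1.

It follows that there are at most $3c$ special operations. Their executions of Step 1 divide time into at most $3c+1$ *epochs*.

**Claim 2.** *Local pieces are served at most $\sigma$ times in total.*

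Fix an epoch, and identify its successive sets $N$ through the renamings of Claim 1. The folios of local pieces and local bridges are then subsets of one set of size at most $u$.

Suppose that a local piece $P$ with folio $\varphi$ is served. Since $P$ is unrepresented, every bridge in $K_P$ has a folio properly contained in $\varphi$. The service replaces these bridges by one local bridge with folio $\varphi$. This new bridge survives until the epoch ends or a local piece with a strictly larger folio is served.

Let $\sigma_j$ be the number of local services in the epoch whose folio has at least $j$ members. The services counted by $\sigma_{j+1}$ divide the epoch into $\sigma_{j+1}+1$ intervals. In one interval, a fixed folio $\varphi$ with $j$ members is served locally at most $d$ times. Indeed, after $d$ such services $K$ has $d$ bridges with folio $\varphi$, so no piece with this folio violates (I2). Therefore
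$$\sigma_j+1\le(d2^u+1)(\sigma_{j+1}+1).$$
Since $\sigma_{u+1}=0$, we get $\sigma_0\le(d2^u+1)^{u+1}$. Summing over the epochs proves Claim 2.

Let $\mu$ be the total number of edges and non-root vertices in the local bridges. Initially $\mu=0$. Step 1 of a non-special operation does not change $\mu$. Step 1 of a special operation increases it by at most two, since it creates no branch vertex in $I$ and affects at most one route, splitting it into at most two.

When a local piece $P$ is served, we have $\|K_P\|\le\mu+c$ and $\mathrm{tw}(P)\le\mathrm{tw}(G)\le k$. By Lemma 4.3, the service increases $\mu$ by at most $g(\mu+c)$. The two claims and the definition of $\gamma$ now give $\mu\le\gamma$ at the end.

Suppose that no element of $I\cup D$ is saved. Then all vertices of $I\cup\partial$ are branch vertices, so every edge of $D$ is a whole route. This gives $\mu\ge|I|+|D|>\gamma$, a contradiction. ∎

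*Proof of Lemma 6.1.* The vertices of $K$ correspond to the branch vertices, and its edges have edge-disjoint routes. Thus $\|K\|$ is at most $\|G\|$ minus the number of saved elements. By Lemmas 6.2 and 6.3, the expected number of saved elements is at least $2^{-67s}\|G\|/(16s)=\delta\|G\|$. ∎

## 7 Stacking compressors and the main results

**Theorem 7.1.** *Let $\mathcal F$ be a finite family of graphs such that every graph not containing $\mathcal F$ has treewidth less than $k$. There is a Las Vegas data structure that processes a growth sequence and reports after each operation whether the current graph contains $\mathcal F$. The first $m$ operations take expected time $O(m)$, with a constant computable from $k$ and $\mathcal F$.*

*Proof.* Once the graph contains $\mathcal F$, it does so forever and all further operations can be ignored. So we truncate the sequence at that moment. After any growth operation, deleting one suitable vertex leaves a subgraph of the previous graph. Hence the final graph of the truncated sequence has treewidth at most $k$.

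We maintain graphs $G_0,\dots,G_\ell$. Here $G_0$ is the input graph, $G_{i+1}$ is the output of a compressor run on the growth sequence of $G_i$, and $\|G_\ell\|<2s$. The compressors use independent randomness. Each input operation is propagated through them in order. Whenever the last graph has reached size at least $2s$, we start a new compressor and give it the growth sequence of that graph from the beginning.

By Lemma 5.1, after the propagation $G_0$ contains $\mathcal F$ if and only if $G_\ell$ does. We test the latter in constant time.

Let $n_i$ be the final size of $G_i$, or $0$ if this graph is never created. Condition on the randomness of the first $i$ compressors. This fixes the growth sequence of $G_i$, whose final graph embeds in $G_0$ and so has treewidth at most $k$. If $n_i<2s$, then $n_{i+1}=0$. Otherwise Lemma 6.1 applies. In both cases the conditional expectation of $n_{i+1}$ is at most $(1-\delta)n_i$. Hence
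$$\sum_{i\ge0}\mathbb E\,n_i\le\frac{n_0}{\delta}\le\frac{2m}{\delta}.$$
By Lemma 5.1, the expected total time is $O(m)$. ∎

*Proof of Theorem 1.2.* The class $\mathcal C$ has a finite set of excluded minors [21]. Since it excludes a planar graph, it has bounded treewidth [19].

A graph with an $H$ minor contains a subdivision of a graph of size $O(\|H\|)$ that itself has an $H$ minor. This follows from the construction at the end of Lemma 4.2. Thus the excluded minors of $\mathcal C$ can be converted effectively into a finite family $\mathcal F$, such that a graph contains $\mathcal F$ exactly when it has one of those minors.

Apply Theorem 7.1 to $\mathcal F$, creating the initial vertices by $n$ growth operations. ∎

*Proof of Theorem 1.1.* The graphs of treewidth at most $j$ form a minor-closed class that excludes a planar grid. Its excluded minors are computable from $j$ [15, 16]. So Theorem 1.2 applies to it with a computable constant.

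Start with $j=0$. Whenever the current structure reports treewidth larger than $j$, increase $j$ and replay all insertions in a new structure. The current value of $j$ is then the treewidth. Only the structures for $j=0,\dots,k$ are ever built, and we sum their running times. ∎

## 8 Lower bounds

We use the following theorem of Fredman and Saks [11]. In the cell-probe model with $O(\log r)$-bit cells, maintaining $r$ bits under flips and prefix-parity queries takes $\Omega(\log r/\log\log r)$ amortized time per operation. This holds on average over a distribution of sequences whose length is at least $r$ and polynomial in $r$.

**Proposition 8.1.** *There is a $\mathsf{CMSO}_2$ sentence whose truth value cannot be maintained under edge insertions in expected total time $o((n+m)\log n/\log\log n)$, even on graphs of treewidth at most 3.*

*Proof.* Build a path $v_0\dots v_r$. Attach a $K_4$ at $v_0$ and a triangle at every other $v_i$, and keep a supply of isolated vertices. To flip bit $i$, attach a new leaf to $v_i$. To query prefix $j$, attach a pendant two-edge path to $v_j$, read the answer, and attach another such path to $v_j$.

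The vertices $v_i$ are the cut vertices that lie on triangles, and $v_0$ is the one in a $K_4$. When the answer is read, $v_j$ is the only one with an odd number of pendant two-edge paths. A fixed $\mathsf{CMSO}_2$ sentence can therefore state that the number of leaves adjacent to $v_0,\dots,v_j$ is odd. This is the required prefix parity.

A sequence of $t\ge r$ operations uses $O(t)$ vertices and insertions, so the bound of [11] transfers. ∎

## 9 Conclusions

Under edge insertions, treewidth and every minor-closed property of bounded treewidth can be maintained with no dependence on $n$ in the expected amortized update time. The proof leaves three questions open.

First, does Theorem 1.2 hold for all minor-closed classes? Our analysis needs arbitrarily large regions with a fixed boundary size, and grids do not have them.

Second, can the structure be made deterministic? Randomness is used both for hashing and, more substantially, for choosing $X$.

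Third, what is the right dependence on $k$? Our function $f$ is computable but very large, whereas the static problem can be solved in time $2^{O(k^3)}n$ [3].

## References

[1] S. Arnborg, B. Courcelle, A. Proskurowski, D. Seese. An algebraic theory of graph reduction. *J. ACM*, 1993.

[2] H. L. Bodlaender. Dynamic algorithms for graphs with treewidth 2. *WG*, 1993.

[3] H. L. Bodlaender. A linear-time algorithm for finding tree-decompositions of small treewidth. *SIAM J. Comput.*, 1996.

[4] H. L. Bodlaender, T. Hagerup. Parallel algorithms with optimal speedup for bounded treewidth. *SIAM J. Comput.*, 1998.

[5] L. Cai, S. M. Chan, S. O. Chan. Random separation: a new method for solving fixed-cardinality optimization problems. *IWPEC*, 2006.

[6] J. Chen, W. Czerwiński, Y. Disser, A. E. Feldmann, D. Hermelin, W. Nadara, Ma. Pilipczuk, Mi. Pilipczuk, M. Sorge, B. Wróblewski, A. Zych-Pawlewicz. Efficient fully dynamic elimination forests with applications to detecting long paths and cycles. *SODA*, 2021.

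[7] R. F. Cohen, S. Sairam, R. Tamassia, J. S. Vitter. Dynamic algorithms for optimization problems in bounded tree-width graphs. *IPCO*, 1993. Cited as described in [13].

[8] M. Dietzfelbinger, A. Karlin, K. Mehlhorn, F. Meyer auf der Heide, H. Rohnert, R. E. Tarjan. Dynamic perfect hashing: upper and lower bounds. *SIAM J. Comput.*, 1994.

[9] Z. Dvořák, M. Kupec, V. Tůma. A dynamic data structure for MSO properties in graphs with bounded tree-depth. *ESA*, 2014.

[10] D. Eppstein, Z. Galil, G. F. Italiano, T. H. Spencer. Separator based sparsification I: planarity testing and minimum spanning trees. *J. Comput. Syst. Sci.*, 1996.

[11] M. L. Fredman, M. E. Saks. The cell probe complexity of dynamic data structures. *STOC*, 1989.

[12] M. Grohe, K. Kawarabayashi, D. Marx, P. Wollan. Finding topological subgraphs is fixed-parameter tractable. *STOC*, 2011.

[13] T. Korhonen. Dynamic treewidth in logarithmic time. arXiv:2504.02790, 2025.

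[14] T. Korhonen, K. Majewski, W. Nadara, Mi. Pilipczuk, M. Sokołowski. Dynamic treewidth. *FOCS*, 2023. arXiv:2304.01744.

[15] J. Lagergren. Upper bounds on the size of obstructions and intertwines. *J. Combin. Theory Ser. B*, 1998.

[16] J. Lagergren, S. Arnborg. Finding minimal forbidden minors using a finite congruence. *ICALP*, 1991.

[17] J. A. La Poutré. Alpha-algorithms for incremental planarity testing. *STOC*, 1994.

[18] M. Pătraşcu, E. D. Demaine. Logarithmic lower bounds in the cell-probe model. *SIAM J. Comput.*, 2006.

[19] N. Robertson, P. D. Seymour. Graph minors V: excluding a planar graph. *J. Combin. Theory Ser. B*, 1986.

[20] N. Robertson, P. D. Seymour. Graph minors XIII: the disjoint paths problem. *J. Combin. Theory Ser. B*, 1995.

[21] N. Robertson, P. D. Seymour. Graph minors XX: Wagner's conjecture. *J. Combin. Theory Ser. B*, 2004.
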